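\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfC}{{\mathbb C}}
\newcommand{\bfP}{{\mathbb P}}
\newcommand{\bfR}{{\mathbb R}}
\newcommand{\barj}{{\overline j}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Hilbert series and sharp dimension estimates on K\"ahler-Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a complete K\"ahler-Ricci shrinker the soliton vector field grades the holomorphic functions of polynomial growth.
We prove, with no curvature assumption, that the piece of weight $\lambda$ is at most as large as the piece of degree
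$\lceil \lambda \rceil$ for the Gaussian soliton, and that equality for one positive weight characterizes the Gaussian soliton.
The sharp Euclidean dimension estimate follows, in every integer degree, for shrinkers asymptotic to a regular cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected K\"ahler manifold of complex dimension $n \ge 2$, and let $\calO_d(M)$ be the space of
holomorphic functions $u$ with $|u| \le C(1+r)^d$, where $r$ is the distance from a fixed point.
In \cite{Ni} Ni proved that if $M$ has nonnegative bisectional curvature and maximal volume growth then
\begin{equation}\label{Euclid}
\dim \calO_d(M) \le \dim \calO_d(\bfC^n) = \binom{n+d}{n}
\end{equation}
for every positive integer $d$. The volume assumption was removed by Chen, Fu, Yin and Zhu \cite{CFYZ}, and Liu \cite{Liu} showed that
nonnegative holomorphic sectional curvature is enough. In all these cases the reason for (\ref{Euclid}) is that a non-zero element of
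$\calO_d(M)$ cannot vanish to order greater than $d$.

We are concerned with the same comparison on K\"ahler-Ricci shrinkers. Write the K\"ahler form as
$\omega = i g_{i\barj}\, dz^i \wedge d\bar z^j$. We call $M$ a shrinker if there is a real smooth function $f$ such that
\begin{equation}\label{soliton}
R_{i\barj} + f_{i\barj} = g_{i\barj}
\end{equation}
and such that the vector field
$$ X = g^{i\barj} \frac{\partial f}{\partial \bar z^j} \frac{\partial}{\partial z^i} $$
is holomorphic. The model is the Gaussian soliton, that is $\bfC^n$ with $f = |z|^2$, where $X$ is the Euler vector field.
For $\lambda \ge 0$ we put
$$ H_\lambda = \{ u : M \to \bfC \ \text{holomorphic} \ |\ Xu = \lambda u \}, $$
and call $\lambda$ a weight if $H_\lambda \ne 0$. The elements of $H_\lambda$ are the holomorphic eigenfunctions of the drift Laplacian.
The series
$$ \sum_{\lambda} e^{-t\lambda} \dim H_\lambda $$
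is the Hilbert series of $M$. For K\"ahler cones it is the index character of Martelli, Sparks and Yau \cite{MSY}, and its first exponent and
leading pole give the Lichnerowicz and Bishop obstructions of \cite{GMSY}.

Munteanu and Wang \cite{MW} proved that $\calO_d(M)$ is finite dimensional on every shrinker. Their bound is exponential in $d$.
He and Ou \cite{HO1} showed that $\calO_d(M)$ is contained in the sum of the $H_\lambda$ with $\lambda \le d$, and they proved (\ref{Euclid}), with rigidity,
for $d = 1$. Under additional curvature assumptions they obtained bounds polynomial in $d$, see also \cite{HO2}. As they point out in \cite{HO1}, their estimate by
the eigenvalues of the drift Laplacian is not sharp for $d>1$.
It is natural to ask whether the Gaussian soliton remains extremal in higher degrees. This can be asked for each coefficient of the Hilbert series, and
also for the partial sums as in (\ref{Euclid}). The argument by vanishing orders is not available for either question, since an element of $H_\lambda$ may vanish
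to order greater than $\lambda$, see section 6.

We answer the first question completely. Theorem \ref{main} says that on every shrinker
\begin{equation}\label{graded}
\dim H_\lambda \le \binom{n-1+\lceil \lambda \rceil}{n-1},
\end{equation}
and that equality for a single $\lambda > 0$ forces $M$ to be the Gaussian soliton. Nothing is assumed on the curvature or the volume growth, and the estimate
improves as the average scalar curvature increases. As an application we obtain (\ref{Euclid}), with rigidity and for every positive integer $d$, whenever distinct weights
differ by at least $1$. We show that this is the case for all shrinkers asymptotic to a regular K\"ahler cone.

We do not answer the second question in general. When several weights lie between two consecutive integers, the sum of the bounds (\ref{graded}) is larger than
$\binom{n+d}{n}$, and (\ref{Euclid}) is not proved here.

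The proof bounds the average vanishing order of $H_\lambda$ instead of the largest one. This average is read off from a Wronskian, which is a holomorphic tensor.
Bounding linear systems by jets and vanishing theorems for tensors is a known technique on compact manifolds. It appears in the work of Ran and Clemens \cite{RC}, and sharp forms
were recently found by Lyu and Zhang \cite{LZ} for K-semistable Fano manifolds and by Datar and Seshadri \cite{DS} for positive holomorphic sectional curvature.
Our Lemmas \ref{Wronskian} and \ref{count} are versions of this technique. The new ingredient is the vanishing theorem, Proposition \ref{vanishing}.
It is proved by the Bochner method as in Kobayashi and Wu \cite{KW}. The usual Bochner argument would miss the sharp constant by the factor $n/(n-1)$. We recover this
factor by using that the Wronskian is annihilated by $X$, and the same observation absorbs all the terms containing the Ricci curvature.

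The plan of the paper is the following. In section 2 we recall the facts on shrinkers that we use and introduce an invariant $\sigma \le n$.
In section 3 we prove the vanishing theorem. In section 4 we construct the Wronskian and prove Theorem \ref{main}.
In section 5 we apply it to $\calO_d(M)$. In section 6 we test the estimates on examples.

\section{K\"ahler-Ricci shrinkers}

From now on $M$ is a complete connected shrinker of complex dimension $n \ge 2$. We put
$$ \Delta = g^{i\barj}\frac{\partial^2}{\partial z^i \partial \bar z^j}, \qquad s = g^{i\barj}R_{i\barj}, \qquad |X|^2 = g^{i\barj} f_i f_{\barj} = Xf. $$
The trace of (\ref{soliton}) gives $\Delta f = n - s$. It is well known that $s + |X|^2 - f$ is constant, and we add a constant to $f$ so that
\begin{equation}\label{identities}
s + |X|^2 = f, \qquad \Delta f - |X|^2 = n - f.
\end{equation}
We use the following two theorems from the literature.

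\begin{theorem}[\cite{Chen}, \cite{CZ}, \cite{PRS}]\label{basic}
We have $s \ge 0$, and $s \equiv 0$ only for the Gaussian soliton. The function $f$ is proper. If $M$ is noncompact then $f$ grows quadratically in the distance
and the volume of balls grows at most polynomially.
\end{theorem}

\begin{theorem}[He and Ou, Theorem 1.1(b) in \cite{HO1}]\label{HeOu}
Every element of $\calO_d(M)$ is a finite sum of elements of the spaces $H_\lambda$ with $0 \le \lambda \le d$.
\end{theorem}

\noindent
In \cite{HO1} the metric is scaled differently, and the eigenvalues there are our $\lambda/2$.

By Theorem \ref{basic} we have $0 \le |X|^2 \le f$, and every polynomial in $f$ is integrable with respect to the probability measure
$$ d\nu = e^{-f}\omega^n \Big/ \int_M e^{-f}\omega^n. $$
Let $\chi$ be a smooth function on $\bfR$ which vanishes for large values of its argument. Then $\chi(f)$ has compact support, and integration by parts gives
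\begin{equation}\label{parts}
\int_M \chi(f)\, \Delta u \, d\nu = \int_M \bigl(\chi(f) - \chi'(f)\bigr)\, Xu \, d\nu
\end{equation}
for every smooth function $u$, whatever its growth. We fix a smooth function $\eta$ on $\bfR$ with $\eta(t) = 1$ for $t \le 1$ and $\eta(t) = 0$ for $t \ge 2$, and put
$\eta_R(t) = \eta(t/R)$.

\begin{definition}
We put $\sigma = \int_M |X|^2 \, d\nu$.
\end{definition}

\begin{lemma}\label{moments}
We have
$$ \int_M f \, d\nu = n, \qquad \int_M (f-n)^2 \, d\nu = \sigma, \qquad \sigma = n - \int_M s \, d\nu. $$
In particular $\sigma \le n$, with equality only for the Gaussian soliton.
\end{lemma}

\begin{proof}
Taking $u = f$ in (\ref{parts}) and using (\ref{identities}) we get
$$ \int_M (f-n)\chi(f) \, d\nu = \int_M \chi'(f) |X|^2 \, d\nu. $$
Choose $\chi(t) = \eta_R(t)$ and then $\chi(t) = (t-n)\eta_R(t)$, and let $R \to \infty$. Dominated convergence gives the first two equalities. The third follows
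from the first and (\ref{identities}). The last assertion follows from Theorem \ref{basic}.
\end{proof}

\section{Horizontal tensors}

Let $T'M$ be the holomorphic tangent bundle and $\nabla$ the Levi-Civita connection.

\begin{definition}
Let $W$ be a holomorphic section of $(T'^{\ast}M)^{\otimes m}$. We say that $W$ has weight $\mu \in \bfR$ if its Lie derivative satisfies
$L_X W = \mu W$. We say that $W$ is horizontal if $W(v_1, \dots, v_m) = 0$ whenever one of the $v_a$ is equal to $X$.
\end{definition}

For an endomorphism $B$ of $T'M$ and $1 \le a \le m$ we write
$$ (B_aW)(v_1, \dots, v_m) = W(v_1, \dots, Bv_a, \dots, v_m). $$
Let $A = \nabla X$, that is $Av = \nabla_v X$. By (\ref{soliton}) this is the Hermitian endomorphism $\mathrm{Id} - \Ric$.
For holomorphic $W$ we have the standard formulas
$$ L_XW = \nabla_XW + \sum_{a=1}^m A_aW, \qquad \Delta |W|^2 = |\nabla W|^2 + \sum_{a=1}^m \langle \Ric_aW, W\rangle, $$
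where $|\nabla W|^2 = \sum_i |\nabla_{e_i}W|^2$ for a unitary frame $e_1, \dots, e_n$ of $T'M$.
On the open set where $W \ne 0$ we define real functions
$$ p = \frac{1}{|W|^2}\sum_{a=1}^m \langle A_aW, W\rangle, \qquad Q = \frac{1}{|W|^2}\sum_{i=1}^n \bigl|(\nabla_{e_i}W)^{\perp}\bigr|^2, $$
where $\perp$ denotes the component orthogonal to $W$. Since $v|W|^2 = \langle \nabla_vW, W\rangle$ for $v \in T'M$, the two formulas show that if $W$ has weight $\mu$ then
\begin{equation}\label{first}
X|W|^2 = (\mu - p)|W|^2
\end{equation}
and
\begin{equation}\label{second}
\Delta|W|^2 - \frac{\bigl|\partial |W|^2\bigr|^2}{|W|^2} = (Q + m - p)|W|^2.
\end{equation}
The Ricci curvature enters only through $p$. For horizontal tensors $p$ is controlled by $Q$.

\begin{lemma}\label{Kato}
If $W$ is horizontal then $p^2 \le m\,Q\,|X|^2$ wherever $W \ne 0$.
\end{lemma}

\begin{proof}
Differentiating $W(\dots, X, \dots) = 0$, with $X$ in the $a$-th place, we get
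\begin{equation}\label{diff}
(\nabla_vW)(\dots, X, \dots) = - W(\dots, Av, \dots).
\end{equation}
At a zero of $X$ this says that $A_aW = 0$ for every $a$, so $p = 0$.

At any other point choose the unitary frame with $e_1 = X/|X|$. The space of tensors is the orthogonal direct sum of subspaces $E_I$, $I \subset \{1, \dots, m\}$,
where $E_I$ is spanned by the products of the dual basis in which $e^1$ occurs exactly in the places belonging to $I$. Then $W \in E_{\emptyset}$.
The right hand side of (\ref{diff}) is horizontal in the remaining places. Hence the component of $\nabla_{e_i}W$ in $E_{\{a\}}$ has norm
$|W(\dots, Ae_i, \dots)|/|X|$. These components, for $a = 1, \dots, m$, are orthogonal to each other and to $W$. Summing over $a$ and $i$ we obtain
$$ |X|^2\, Q\, |W|^2 \ge \sum_{a=1}^m\sum_{i=1}^n |W(\dots, Ae_i, \dots)|^2 = \sum_{a=1}^m |A_aW|^2. $$
On the other hand the Cauchy-Schwarz inequality gives
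$$ p^2|W|^2 \le \Bigl(\sum_{a=1}^m |A_aW|\Bigr)^2 \le m \sum_{a=1}^m|A_aW|^2. $$
The lemma follows from these two inequalities.
\end{proof}

\begin{proposition}\label{vanishing}
Suppose that $X \not\equiv 0$. Let $W \not\equiv 0$ be a horizontal holomorphic section of $(T'^{\ast}M)^{\otimes m}$ of weight $\mu$, where $m \ge 1$. Then
\begin{equation}\label{weight}
(\sigma - 1)\mu \ge \sigma m.
\end{equation}
In particular, if $\mu \ge 0$ then $\sigma > 1$ and $m \le (1 - 1/\sigma)\mu \le (1 - 1/n)\mu$.
\end{proposition}

\begin{proof}
For $\varepsilon > 0$ put
$$ u = \log(|W|^2 + \varepsilon), \qquad \theta = \frac{|W|^2}{|W|^2 + \varepsilon}. $$
The zero set of $W$ has measure zero, and outside it (\ref{first}) and (\ref{second}) give
$$ Xu = \theta(\mu - p), \qquad \Delta u \ge \theta(Q + m - p). $$
Let $\varphi$ be a real smooth function on $\bfR$ which vanishes for large values of its argument. We write $\varphi$ and $\varphi'$ for $\varphi(f)$ and $\varphi'(f)$.
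By Lemma \ref{Kato} we have
$$ 2|\varphi\varphi' p| \le \varphi^2 Q + m\,\varphi'^2|X|^2. $$
Therefore, almost everywhere,
\begin{align*}
\varphi^2\Delta u - (\varphi^2 - 2\varphi\varphi')Xu
&\ge \theta\bigl\{\varphi^2Q - 2\varphi\varphi'p + m\varphi^2 - \mu(\varphi^2 - 2\varphi\varphi')\bigr\}\\
&\ge \theta\bigl\{m(\varphi^2 - \varphi'^2|X|^2) - \mu(\varphi^2 - 2\varphi\varphi')\bigr\}.
\end{align*}
By (\ref{parts}) with $\chi = \varphi^2$ the integral of the left hand side is zero. The last expression in braces is smooth, compactly supported and independent of
$\varepsilon$. Letting $\varepsilon \to 0$ we get
\begin{equation}\label{test}
\mu\int_M(\varphi^2 - 2\varphi\varphi')\,d\nu \ge m\int_M(\varphi^2 - \varphi'^2|X|^2)\,d\nu.
\end{equation}
Note that neither $W$ nor the curvature appears in (\ref{test}) except through $m$ and $\mu$.

Now take $\varphi(t) = (t - n + \sigma)\eta_R(t)$ and let $R \to \infty$. By dominated convergence (\ref{test}) holds for $\varphi(t) = t - n + \sigma$.
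For this function Lemma \ref{moments} gives
$$ \int_M \varphi^2\,d\nu = \sigma + \sigma^2, \qquad \int_M\varphi\varphi'\,d\nu = \sigma, \qquad \int_M\varphi'^2|X|^2\,d\nu = \sigma. $$
Thus $\mu(\sigma^2 - \sigma) \ge m\sigma^2$. Since $X \not\equiv 0$ we have $\sigma > 0$, and (\ref{weight}) follows. The last assertion follows from (\ref{weight}) and
$\sigma \le n$.
\end{proof}

\section{The Hilbert series}

We first attach a horizontal tensor to each finite dimensional subspace of $H_\lambda$.

\begin{lemma}\label{Wronskian}
Suppose that $X \not\equiv 0$, and let $V \subset H_\lambda$ be a subspace of finite dimension $N \ge 1$. Then there are integers $0 \le j_1 \le \cdots \le j_N$
with the following properties.
\begin{enumerate}
\item[(a)] For each $j$, at most $\binom{n-2+j}{n-2}$ of them are equal to $j$.
\item[(b)] With $m = j_1 + \cdots + j_N$, there is a non-zero horizontal holomorphic section of $(T'^{\ast}M)^{\otimes m}$ of weight $N\lambda$.
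\end{enumerate}
\end{lemma}

\begin{proof}
For $x \in M$ let $V_x^j$ be the subspace of elements of $V$ vanishing to order at least $j$ at $x$. It is the kernel at $x$ of a holomorphic bundle map from
$M \times V$ to the bundle of $(j-1)$-jets, so its dimension takes its minimal value outside a proper analytic subset.
Since $M$ is connected and $V$ is finite dimensional, this minimal value is $0$ for large $j$. Hence there is a dense open set $U \subset \{X \ne 0\}$ on which all the numbers
$h_j = \dim V_x^j/V_x^{j+1}$ are constant. Let $j_1 \le \cdots \le j_N$ be the list in which each $j$ is repeated $h_j$ times.

In a holomorphic chart $(z^1, \dots, z^n)$ we write
$$ \partial^ju = \sum_{i_1, \dots, i_j}\frac{\partial^ju}{\partial z^{i_1}\cdots\partial z^{i_j}}\, dz^{i_1}\otimes\cdots\otimes dz^{i_j}. $$
If $u \in V_x^j$ then $\partial^ju(x)$ does not depend on the chart, and $u \mapsto \partial^ju(x)$ embeds $V_x^j/V_x^{j+1}$ into the symmetric tensors of degree $j$.
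Near a point $x \in U$ there is a chart with $X = \partial/\partial z^1$. In this chart every $u \in V$ has the form
\begin{equation}\label{flowbox}
u = e^{\lambda z^1}h(z^2, \dots, z^n).
\end{equation}
So for $u \in V_x^j$ the tensor $\partial^ju(x)$ involves only $dz^2, \dots, dz^n$, that is, it is horizontal. This proves (a).

Fix a basis $u_1, \dots, u_N$ of $V$, and in any holomorphic chart of $M$ put
\begin{equation}\label{W}
W = \sum_{\pi \in S_N} \mathrm{sgn}(\pi)\ \partial^{j_1}u_{\pi(1)}\otimes\cdots\otimes\partial^{j_N}u_{\pi(N)}.
\end{equation}
This is holomorphic on the whole chart, and a change of the basis multiplies it by the determinant of the change.
To evaluate it at $x \in U$ we may therefore use a basis adapted to the filtration $V_x^j$, so that $u_a$ vanishes to order exactly $j_a$ at $x$.
The term of $\pi$ then vanishes at $x$ unless $j_{\pi(a)} \le j_a$ for every $a$, and this forces $j_{\pi(a)} = j_a$ for every $a$.
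Thus, up to a non-zero factor independent of the chart, $W(x)$ is the tensor product over $j$ of the antisymmetrizations of the $h_j$ linearly independent tensors
$\partial^ju_a(x)$ with $j_a = j$. It follows that $W(x)$ is non-zero, horizontal and independent of the chart.

Since $U$ is dense, the local expressions (\ref{W}) agree on all overlaps and define a global horizontal holomorphic tensor $W$.
In a chart as in (\ref{flowbox}) each component of $W$ is $e^{N\lambda z^1}$ times a function of $z^2, \dots, z^n$. Hence $L_XW = N\lambda W$ there, and so on all of $M$.
This proves (b).
\end{proof}

For a real number $x \ge 0$ write $x = d + \tau$ with $d$ an integer and $0 \le \tau < 1$, and put
$$ b_n(x) = \frac{n+d}{n + d - (n-1)\tau}\binom{n-1+d}{n-1}. $$
Then $b_n$ is continuous and strictly increasing, and $b_n(d) = \binom{n-1+d}{n-1}$ for integers $d \ge 0$. Indeed $1/b_n$ is the piecewise linear function with these values
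of $b_n$ at the integers.

\begin{lemma}\label{count}
Suppose that the integers $j_1, \dots, j_N \ge 0$ satisfy (a) of Lemma \ref{Wronskian}, and that $j_1 + \cdots + j_N \le \frac{n-1}{n}xN$. Then $N \le b_n(x)$.
\end{lemma}

\begin{proof}
Write $x = d + \tau$ as above. Discarding the terms with $j_a > d$, which are not positive, we get
$$ \sum_{a=1}^N(d + 1 - j_a) \le \sum_{j=0}^d(d+1-j)\binom{n-2+j}{n-2} = \binom{n+d}{n} = \frac{n+d}{n}\binom{n-1+d}{n-1}. $$
By the assumption the left hand side is at least
$$ N\Bigl(d + 1 - \frac{n-1}{n}(d+\tau)\Bigr) = \frac{N}{n}\bigl(n + d - (n-1)\tau\bigr). $$
Comparing the two bounds gives the lemma.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a complete K\"ahler-Ricci shrinker of complex dimension $n \ge 2$, and let $\lambda \ge 0$.
If $\sigma \le 1$ then $\dim H_\lambda \le 1$. If $\sigma > 1$ then
\begin{equation}\label{refined}
\dim H_\lambda \le b_n(\kappa\lambda), \qquad \text{where}\quad \kappa = \frac{n(\sigma-1)}{(n-1)\sigma} \le 1.
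\end{equation}
In all cases
\begin{equation}\label{sharp}
\dim H_\lambda \le \binom{n-1+\lceil\lambda\rceil}{n-1}.
\end{equation}
For $\lambda > 0$, equality holds in (\ref{sharp}) if and only if $M$ is the Gaussian soliton and $\lambda$ is an integer.
\end{theorem}

\begin{proof}
If $X \equiv 0$ then $f$ is constant and proper, so $M$ is compact and every holomorphic function is constant. In this case all the assertions are clear, and we assume
$X \not\equiv 0$.

Let $V \subset H_\lambda$ be a subspace of finite dimension $N \ge 2$, and apply Lemma \ref{Wronskian}. At most one $j_a$ is zero, so $m \ge 1$.
Proposition \ref{vanishing} with $\mu = N\lambda$ shows that $\sigma > 1$ and that
$$ j_1 + \cdots + j_N \le \Bigl(1 - \frac1\sigma\Bigr)N\lambda = \frac{n-1}{n}\,\kappa\lambda\, N. $$
By Lemma \ref{count} we get $N \le b_n(\kappa\lambda)$. Since $V$ is arbitrary and $b_n \ge 1$, this proves the assertion for $\sigma \le 1$ and the inequality (\ref{refined}).
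We have $\kappa \le 1$ because $\sigma \le n$, and (\ref{sharp}) follows from the monotonicity of $b_n$.

Suppose that equality holds in (\ref{sharp}) for some $\lambda > 0$. Then $\dim H_\lambda \ge n \ge 2$, so $\sigma > 1$ and $b_n(\lceil\lambda\rceil) \le b_n(\kappa\lambda)$.
As $b_n$ is strictly increasing, $\lambda$ is an integer and $\kappa = 1$. Thus $\sigma = n$, and $M$ is the Gaussian soliton by Lemma \ref{moments}.
Conversely, on the Gaussian soliton $H_d$ is the space of homogeneous polynomials of degree $d$, and equality holds.
\end{proof}

\begin{remark}
If $u_1, u_2 \in H_\lambda$ are linearly independent then $u_1du_2 - u_2du_1$ is horizontal of weight $2\lambda$. By (\ref{weight}) and Lemma \ref{moments} we get $2\lambda > 1$ and
$$ \int_M s\,d\nu \le n - 1 - \frac{1}{2\lambda - 1}. $$
So a multiple weight bounds the average scalar curvature from above.
\end{remark}

\section{Functions of polynomial growth}

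We now sum the estimates of the previous section. Note that $H_0$ consists of the constants, by (\ref{sharp}).

\begin{theorem}\label{separated}
Let $M$ be a complete K\"ahler-Ricci shrinker of complex dimension $n \ge 2$ and $d$ a positive integer. Suppose that each of the intervals $(j-1, j]$, $j = 1, \dots, d$, contains at
most one weight. Then
$$ \dim\calO_d(M) \le \binom{n+d}{n}, $$
with equality if and only if $M$ is the Gaussian soliton.
\end{theorem}

\begin{proof}
By Theorem \ref{HeOu} and Theorem \ref{main},
$$ \dim\calO_d(M) \le \sum_{\lambda \le d}\dim H_\lambda \le \sum_{j=0}^d\binom{n-1+j}{n-1} = \binom{n+d}{n}. $$
If equality holds then it holds in (\ref{sharp}) for a weight in $(0,1]$, and $M$ is the Gaussian soliton. The converse is clear.
\end{proof}

The hypothesis holds for every $d$ if all the weights are integer multiples of a number $c \ge 1$. We show that this happens when the cone at infinity is regular.
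Let $Z$ be a projective manifold of dimension $n-1$ and $L \to Z$ an ample line bundle. Let
$$ Y = \mathrm{Spec}\bigoplus_{j \ge 0}H^0(Z, L^j) $$
be the affine cone, and $E$ its Euler vector field. We say that a shrinker $M$ is regular if, for some such $(Z,L)$, there is a resolution $\pi : M \to Y$ with
$d\pi(X) = cE$ for a constant $c > 0$. By Theorem A in \cite{CDS}, a noncompact shrinker with quadratic curvature decay is a resolution of its asymptotic K\"ahler cone, and
the resolution maps the soliton vector field to the radial vector field. Thus such a shrinker is regular if its asymptotic cone is a regular K\"ahler cone.

\begin{corollary}\label{regular}
Let $M$ be a regular shrinker. Then
\begin{equation}\label{Bishop}
(\kappa c)^{n-1} \ge c_1(L)^{n-1}[Z],
\end{equation}
and for every positive integer $d$ we have $\dim\calO_d(M) \le \binom{n+d}{n}$. Equality for one $d$ holds if and only if $M$ is the Gaussian soliton.
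\end{corollary}

\begin{proof}
Since $Y$ is normal, $M$ and $Y$ have the same holomorphic functions. Expanding them along the orbits of $E$ we see that $H_{cj} = H^0(Z, L^j)$ for integers $j \ge 0$, and that
there are no other weights. As $j \to \infty$,
$$ \dim H^0(Z, L^j) \sim c_1(L)^{n-1}[Z]\,\frac{j^{n-1}}{(n-1)!}. $$
In particular $\sigma > 1$. We also have $b_n(x) \sim x^{n-1}/(n-1)!$ as $x \to \infty$, so (\ref{refined}) gives (\ref{Bishop}). The right hand side of (\ref{Bishop}) is a positive integer
and $0 < \kappa \le 1$. Hence $c \ge 1$, and Theorem \ref{separated} applies for every $d$.
\end{proof}

\section{Examples}

The computations in this section are not used in the proofs above.

\subsection{Products}

Let $M = F \times \bfC^k$, where $F$ is a K\"ahler-Einstein Fano manifold of dimension $n-k$ and $2 \le k \le n$. Then $f = |z|^2 + n - k$ and $\sigma = k$. The contraction of
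$dz^1\wedge\cdots\wedge dz^k$ with $X$ is horizontal, with $m = k-1$ and $\mu = k$. Thus equality holds in (\ref{weight}), and the dependence on $\sigma$ in
Proposition \ref{vanishing} is sharp for each of the values $\sigma = 2, \dots, n$.

\subsection{Negative line bundles}

Let $Z$ be a K\"ahler-Einstein Fano manifold of dimension $n-1$ with $K_Z^{-1} = L^I$ for an integer $I \ge 2$. The total space $M$ of $L^{-1}$ carries a shrinker invariant
under the rotations of the fibers, with $X = cE$, see \cite{FIK} and \cite{DW}. It is regular in the sense of section 5.

The constant $c$ can be found from Lemma \ref{moments}. Let $x$ be the moment map of the rotations, normalized so that the reduced K\"ahler class at the level $x$ is $2\pi x\,c_1(L)$.
The zero section is the level $x = I-1$, and the push forward of $\omega^n$ is a constant multiple of $x^{n-1}dx$. Along the zero section $X = 0$ and $\Delta f = c$, so
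(\ref{identities}) gives $f - n = c(x - I)$. Hence $c$ is determined by
\begin{equation}\label{c}
\int_{I-1}^\infty(x - I)\,x^{n-1}e^{-cx}\,dx = 0.
\end{equation}

First let $Z = \bfC\bfP^1$ and $L = \calO(1)$, so that $M$ is the blow-up of $\bfC^2$ at the origin. Then (\ref{c}) gives $c = \sqrt2$, and
$$ \sigma = c^2\,\frac{\int_1^\infty(x-2)^2\,x\,e^{-cx}dx}{\int_1^\infty x\,e^{-cx}dx} = 4(\sqrt2 - 1), \qquad \kappa c = \frac{3\sqrt2 - 2}{2} = 1.12\ldots $$
Here $\dim H_{cj} = j + 1$, while the bounds (\ref{sharp}) and (\ref{refined}) grow like $1.41\,j$ and $1.12\,j$ respectively.

Next let $Z = \bfC\bfP^1\times\bfC\bfP^1$ and $L = \calO(1,1)$. Then (\ref{c}) becomes
$$ c^3 + c^2 - 2c - 6 = 0, $$
so $1.8 < c < 1.9$. We have $\dim H_c = 4$, whereas $\bfC^3$ has only three independent linear functions. Thus $\lceil\lambda\rceil$ cannot be replaced by
$\lfloor\lambda\rfloor$ in (\ref{sharp}). Moreover, by (a) of Lemma \ref{Wronskian}, at a general point some non-zero element of $H_c$ vanishes to order at least $2 > c$.
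So the bound on vanishing orders which underlies \cite{Ni}, \cite{CFYZ} and \cite{Liu} fails on this shrinker, although (\ref{Euclid}) holds on it for every positive integer $d$ by
Corollary \ref{regular}.

\end{document}
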